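\documentclass[12pt, leqno]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bG{{\mathbb G}}
\newcommand\cC{{\mathcal C}}
\newcommand\cF{{\mathcal F}}
\newcommand\cO{{\mathcal O}}
\newcommand\GL{{\rm GL}}
\newcommand\Hom{{\rm Hom}}
\newcommand\Ker{{\rm Ker}}
\newcommand\Pro{{\rm Pro}}
\newcommand\R{{\rm R}}

\numberwithin{equation}{section}

\title[Higher homotopy groups of algebraic groups]
{On the vanishing of the higher homotopy groups of commutative
algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $\varpi_i$ be the left derived functors of the largest profinite
quotient, on the category of commutative pro-algebraic groups over
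a field $k$. For $k$ perfect, Brion proved that $\varpi_1$ is left exact
and compatible with algebraic extensions of $k$, and that $\varpi_i = 0$
for $i \geq 2$. We give a short proof of this theorem, without Witt
vectors, Dieudonn\'e modules or quotient categories. The proof works
over every field, with separable algebraic extensions in place of
algebraic ones. In particular, $\varpi_2$ vanishes over imperfect fields
too, contrary to what was expected.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:int}

By a theorem of \'E.~Cartan, Lie groups have trivial second homotopy
group; so the fundamental group of a closed normal subgroup injects into
that of the ambient group. Serre \cite{Se60} and Oort \cite{Oo66} found
an algebraic counterpart of this fact. To state it, write $\cC$ for the
category of commutative group schemes of finite type over a field $k$,
and $\cF$ for that of the finite ones. The inclusion of pro-categories
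$\Pro(\cF) \subset \Pro(\cC)$ has a left adjoint $\varpi_0$, the largest
profinite quotient, whose left derived functors
\[ \varpi_i : \Pro(\cC) \longrightarrow \Pro(\cF) \]
are the \emph{profinite homotopy functors}. They vanish for $i \geq 2$
if $k$ is algebraically closed, by the work of Serre and Oort. Over a
perfect field, the vanishing is due to Demazure and Gabriel for affine
groups \cite[V.3.6.8]{DG}, and to Brion in general. Together with the
compatibility of $\varpi_1$ with algebraic field extensions, it forms
the main theorem of \cite{Br20}.

Brion's proof reduces to the affine case, which it takes from \cite{DG};
there it rests on the theory of Witt groups and Dieudonn\'e modules.
The reduction uses the formalism of Serre subcategories and their
quotients, and a lifting theorem for finite quotients from \cite{Br15}.
The purpose of this note is to prove the following statement directly,
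without any of these results.

\begin{thm}
Let $k$ be an arbitrary field.
\begin{enumerate}
\item[{\rm (i)}] The functor $\varpi_1$ is left exact, and
$\varpi_i = 0$ for all $i \geq 2$.
\item[{\rm (ii)}] For any separable algebraic extension $k'/k$ and any
$X \in \Pro(\cC)$, there is a natural isomorphism
$\varpi_1(X_{k'}) \cong \varpi_1(X)_{k'}$.
\end{enumerate}
\end{thm}

For perfect $k$, all algebraic extensions are separable and this is
exactly Brion's theorem. For imperfect $k$, assertion (i) appears to be
new: the introduction of \cite{Br20} regards it as very likely that
$\varpi_2 \neq 0$ in that case. (The functor $\varpi_1$ over such fields
has recently been used in geometric class field theory, see \cite{Ya26}.)

The difficulty lies in the groups $X$ killed by the characteristic
$p > 0$, such as $\bG_a$. We show that the projective cover $P$ of such
a group has two properties (Proposition \ref{prop:cover}):
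\[ p : P \to P \text{ is injective}, \qquad
P/pP \to X \text{ has profinite kernel}. \]
Thus $X$ has projective dimension at most $1$ up to a profinite group,
which is all that is needed. Neither property requires knowing what $P$
is. The first comes from the identity
$(\sum t_j \otimes b_j)^p = \sum t_j^p \otimes b_j^p$, and the second
from the textbook fact that a smooth group killed by $p$ embeds in
a vector group.

Section \ref{sec:groups} lists the standard facts that we use, and proves
two lemmas on algebraic groups (Lemmas \ref{lem:ess} and \ref{lem:root}).
In Section \ref{sec:homotopy}, we apply them to projective covers and
obtain (i) as Theorem \ref{thm:vanishing}; assertion (ii) is Proposition
\ref{prop:change}. Two short arguments are taken over from earlier work
and reproduced in full: the treatment of divisible groups
\cite[Lem.~3.4]{Br20}, and the use of Weil restriction for (ii)
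(\cite[V.3.2.1]{DG} and \cite[Lem.~3.13, Prop.~3.15]{Br20}).
Further credits are given in Remarks \ref{rem:credit} and \ref{rem:witt}.

\section{Algebraic and pro-algebraic groups}
\label{sec:groups}

Throughout, $k$ is a field of characteristic $p \geq 0$. Objects of $\cC$
are called \emph{algebraic groups}; they are commutative, and need not be
smooth or connected. An \emph{isogeny} is a homomorphism whose kernel and
cokernel are finite. Multiplication by an integer $n$ on $X$ is written
$n_X$; its kernel is $X[n]$ and its image is $nX$.

\subsection{Pro-algebraic groups}
\label{subsec:pro}

The category $\cC$ is abelian and artinian, and is a Serre subcategory
of the abelian category $\Pro(\cC)$. An epimorphism $f : Y \to X$ is
\emph{essential} if the only subobject $Y'$ of $Y$ with
$Y' + \Ker(f) = Y$ is $Y$ itself. If moreover $Y$ is projective, then $f$
is a \emph{projective cover}. The following properties hold in the
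pro-category of any artinian abelian category
(see \cite[V.2.2, V.2.3]{DG} and \cite[II.6, Thm.~2]{Ga62}).

\begin{enumerate}
\item[(P1)] Filtered inverse limits are exact, and each object is the
filtered inverse limit of its algebraic quotients. For a filtered inverse
system $(X_\alpha)$ and $G \in \cC$, we have
$\Hom(\varprojlim X_\alpha, G) = \varinjlim \Hom(X_\alpha, G)$.

\item[(P2)] Each object has a projective cover. An object $P$ is
projective if and only if the functor $\Hom(P,-)$ is exact on $\cC$.
\end{enumerate}

By (P1), an object is profinite if and only if its algebraic quotients
are finite; and subobjects, quotients and filtered inverse limits
of profinite groups are profinite. We need one more formal fact
(see also \cite[V.2.3.8]{DG}).

\begin{enumerate}
\item[(P3)] Each $\varpi_i$ commutes with filtered inverse limits.
\end{enumerate}

For $i = 0$, this is seen by applying $\Hom(-,G)$ with $G$ finite and
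using (P1). The general case follows, since projective resolutions can
be chosen functorially \cite[Thm.~1.10.1]{Gr57}, and a filtered inverse
limit of projective resolutions is a projective resolution by (P1)
and (P2).

\subsection{Torsion groups}
\label{subsec:torsion}

From the structure theory of algebraic groups, we use three classical
facts. Let $G \in \cC$ and $n \geq 1$.

\begin{enumerate}
\item[(A1)] If $G/nG$ is finite, or if $n$ is invertible in $k$, then
$n_G$ is an isogeny.

\item[(A2)] If $nG = 0$, then $G$ is affine.

\item[(A3)] If $p > 0$ and $pG = 0$, then there is a homomorphism
$G \to \bG_a^d$ with finite kernel, for some $d$.
\end{enumerate}

For (A1), note that $G[n]$ and $G/nG$ have the same dimension, and that
the Lie algebra of $G[n]$ is zero when $n$ is invertible in $k$.
Assertion (A2) may be checked over an algebraic closure $\bar{k}$.
There $G^0_{\rm red}$ has no nonzero abelian variety as a quotient, so
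it is affine by Chevalley's theorem \cite{Co02}; hence so is $G$.

For (A3), we may assume $G$ smooth, after dividing by the kernel of an
iterated Frobenius morphism \cite[VII$_{\rm A}$, 8.3]{SGA3}.
Over $\bar{k}$, the coordinate ring of a smooth affine commutative group
killed by $p$ is generated by the additive functions, that is, the
homomorphisms to $\bG_a$ \cite[Thm.~3.4.7]{Sp98}. Additivity is a linear
condition defined over $k$, so $\cO(G)$ is generated by additive
functions as well. Finitely many of them embed $G$ in some $\bG_a^d$.

\begin{lemma}\label{lem:ess}
Let $f : H \to G$ be an essential epimorphism of algebraic groups.
\begin{enumerate}
\item[{\rm (i)}] If $G$ is killed by $n \geq 1$, then $H$ is killed by
a power of $n$.
\item[{\rm (ii)}] If $p > 0$ and $H$ is killed by $p$, then $\Ker(f)$
is finite.
\item[{\rm (iii)}] If $G$ is finite, then so is $H$.
\end{enumerate}
\end{lemma}

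\begin{proof}
Put $K := \Ker(f)$.

(i) As $H$ is artinian, $n^r H = n^{2r} H$ for some $r \geq 1$. Then
$H = H[n^r] + n^r H$. Since $n^r H \subset K$ and $f$ is essential,
$H = H[n^r]$.

(ii) By (A3), there is a homomorphism $(u_1,\ldots,u_d) : H \to \bG_a^d$
with finite kernel. If $K$ is not finite, then some $u_j(K)$ is not
finite, and hence equals $\bG_a$. Then $H = \Ker(u_j) + K$ although
$\Ker(u_j) \neq H$, a contradiction.

(iii) A finite group is killed by a positive integer, so $m_H = 0$ for
some $m \geq 1$ by (i). It suffices to show that $m_H$ is an isogeny.
For $p = 0$, this is (A1). For $p > 0$, the induced epimorphism
$H/pH \to G/pG$ is essential, since its kernel is $(K + pH)/pH$.
So $H/pH$ is finite by (ii). Now (A1) shows that multiplication by any
prime is an isogeny of $H$; hence so is $m_H$.
\end{proof}

\subsection{Extraction of $p$th roots}
\label{subsec:root}

The next lemma takes the place of the Witt groups.

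\begin{lemma}\label{lem:root}
If $p > 0$, then every affine algebraic group $H$ is a subgroup of $pE$
for some algebraic group $E$.
\end{lemma}

\begin{proof}
Embed $H$ in some $\GL_m$ and put $A := \cO(H)$. The embedding is given by
a matrix
\[ g = \sum_{j=1}^s r_j \otimes a_j \in M_m(k) \otimes_k A, \]
where we may take the $a_j$ linearly independent over $k$.
The commutativity of $H$ means that
$\sum_{i,j} (r_i r_j - r_j r_i) \otimes a_i \otimes a_j = 0$.
So the $r_j$ generate a commutative subalgebra $R$ of $M_m(k)$.
Form the commutative algebras
\[ S := R[t_1,\ldots,t_s]/(t_j^p - r_j)_j, \qquad
B := A[b_1,\ldots,b_s]/(b_j^p - a_j)_j, \]
which are free of rank $p^s$ over $R$ and $A$ respectively.

Let $E$ be the unit group of the finite-dimensional algebra $S$: this is
the algebraic group with $E(T) = (S \otimes_k T)^\times$ for every
commutative $k$-algebra $T$. The matrix group $H(T)$ lies in
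$R \otimes_k T \subset S \otimes_k T$. So $H$ is a subgroup of $E$,
the inclusion being the point $g \in E(A)$. In $S \otimes_k B$ we have
\[ g = \Big( \sum_{j=1}^s t_j \otimes b_j \Big)^p. \]
Thus $g$ is a $p$th power in $E(B)$, and has trivial image in $(E/pE)(B)$.
Since $B$ is faithfully flat over $A$, the image of $g$ in $(E/pE)(A)$ is
already trivial. This says that $H \subset pE$.
\end{proof}

\begin{remark}\label{rem:credit}
Part (i) of Lemma \ref{lem:ess} is Fitting's argument; see
\cite[\S 2.5]{Br17} for a related use of torsion objects. Part (iii) is
equivalent to the lifting property for finite quotients of commutative
groups, a case of \cite[Thm.~1.1]{Br15}. The embedding of $H$ in the unit
group of $R$, with which the proof of Lemma \ref{lem:root} begins,
is known; the same argument appears in \cite[Lem.~4.2]{Ya26}.
\end{remark}

\section{Profinite homotopy groups}
\label{sec:homotopy}

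\subsection{Projective covers}
\label{subsec:cover}

We now pass to the limit in Lemmas \ref{lem:ess} and \ref{lem:root}.

\begin{proposition}\label{prop:cover}
Let $f : P \to X$ be a projective cover in $\Pro(\cC)$.
\begin{enumerate}
\item[{\rm (i)}] If $X$ is profinite, then so is $P$.
\item[{\rm (ii)}] If $p > 0$ and $pX = 0$, then $p_P$ is a monomorphism,
and the induced epimorphism $P/pP \to X$ has profinite kernel.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $K := \Ker(f)$, and let $q : P \to H$ be any algebraic quotient.
Then $H/q(K)$ is an algebraic quotient of $X$. Moreover, the epimorphism
$H \to H/q(K)$ is essential: if $H' + q(K) = H$, then
$q^{-1}(H') + K = P$, whence $q^{-1}(H') = P$ and $H' = H$.
So Lemma \ref{lem:ess} applies to it.

(i) Here $H/q(K)$ is finite, and hence so is $H$ by Lemma
\ref{lem:ess} (iii).

(ii) Here $H/q(K)$ is killed by $p$, and hence $H$ is affine by Lemma
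\ref{lem:ess} (i) and (A2). By Lemma \ref{lem:root}, we have
$H \subset pE$ for some algebraic group $E$. Since $P$ is projective,
$q$ lifts along the epimorphism $p_E : E \to pE$ to a morphism
$h : P \to E$. Then
\[ q = p_E \circ h = h \circ p_P, \]
so $q$ vanishes on $P[p]$. As $q$ is arbitrary, $P[p] = 0$.

The kernel of $P/pP \to X$ is $K/pP$. By (P1), it is the filtered inverse
limit of its images $q(K)$ in the algebraic quotients $H$ of $P/pP$.
Such an $H$ is killed by $p$, so $q(K)$ is finite by Lemma
\ref{lem:ess} (ii).
\end{proof}

\begin{remark}\label{rem:witt}
For $k$ perfect of characteristic $p > 0$ and $X = \bG_a$, the group $P$
is the profinite universal cover of the group of Witt vectors
\cite[V.3.7.5]{DG}, and (ii) can be read off from this description.
Resolutions of this kind go back to \cite{Se60}, and are the model for
Proposition \ref{prop:cover}.
\end{remark}

\subsection{The vanishing theorem}
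\label{subsec:vanishing}

\begin{theorem}\label{thm:vanishing}
For any $X \in \Pro(\cC)$ and $i \geq 2$, we have $\varpi_i(X) = 0$.
Consequently, $\varpi_1$ is left exact.
\end{theorem}

\begin{proof}
We use the long exact sequence of the derived functors $\varpi_i$
throughout. It shows in particular that the second assertion follows
from the first.

\smallskip
\noindent
\emph{Step 1: profinite groups.}
Let $N$ be profinite. By Proposition \ref{prop:cover} (i), successive
projective covers yield a projective resolution of $N$ in $\Pro(\cC)$
whose terms are profinite. It is left unchanged by $\varpi_0$, so
\begin{equation}\label{eqn:acyclic}
\varpi_j(N) = 0 \quad \text{for all } j \geq 1.
\end{equation}
It follows that every isogeny induces an isomorphism on $\varpi_i$ for
$i \geq 2$. From now on, we fix $i \geq 2$.

\smallskip
\noindent
\emph{Step 2: groups killed by $p$.}
Assume that $p > 0$ and $pX = 0$. Proposition \ref{prop:cover} (ii)
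gives exact sequences
\[ 0 \to P \stackrel{p}{\longrightarrow} P \to P/pP \to 0, \qquad
0 \to N \to P/pP \to X \to 0 \]
with $P$ projective and $N$ profinite. The first one is a projective
resolution, so $\varpi_i(P/pP) = 0$. The second one yields an exact
sequence
\[ \varpi_i(P/pP) \longrightarrow \varpi_i(X) \longrightarrow
\varpi_{i-1}(N). \]
Hence $\varpi_i(X) = 0$ by (\ref{eqn:acyclic}).

\smallskip
\noindent
\emph{Step 3: algebraic groups $D$ such that $n_D$ is an isogeny for all
$n \geq 1$.}
By Step 1, multiplication by any $n \geq 1$ is an automorphism of
$\varpi_i(D)$. So this profinite group has no nonzero finite quotient,
and is therefore zero.

\smallskip
\noindent
\emph{Step 4: the general case.}
By (P1) and (P3), we may assume that $X$ is algebraic. If $p = 0$, then
Step 3 applies to $X$, by (A1). If $p > 0$, choose $r$ such that
$p^r X = p^{r+1} X$. Then Step 3 applies to $p^r X$, by (A1) again, and
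Step 2 applies to $p^j X/p^{j+1} X$ for $0 \leq j < r$. Since $X$ is an
iterated extension of these groups, $\varpi_i(X) = 0$.
\end{proof}

\subsection{Separable field extensions}
\label{subsec:change}

For a field extension $k'/k$, base change $\cC_k \to \cC_{k'}$ is exact
and preserves finite groups. Applied termwise to inverse systems, it gives
an exact functor $X \mapsto X_{k'}$ on pro-algebraic groups, which
preserves profinite groups. The following result completes the proof
of the theorem stated in the introduction.

\begin{proposition}\label{prop:change}
If $k'/k$ is separable algebraic, then there are natural isomorphisms
$\varpi_i(X_{k'}) \cong \varpi_i(X)_{k'}$ for all $X \in \Pro(\cC_k)$
and $i \geq 0$.
\end{proposition}

\begin{proof}
For a finite subextension $L/k$ of $k'/k$, base change $\cC_k \to \cC_L$
has a right adjoint, the Weil restriction $\R_{L/k}$. Over a separable
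closure of $k$, the group $\R_{L/k}(H)$ becomes, naturally in $H$, the
product of the $[L:k]$ conjugates of $H$ (see \cite[A.5]{CGP}).
So $\R_{L/k}$ is exact and preserves finite groups.

Let $K/k$ be a finite subextension and $H \in \cC_K$. We have
isomorphisms, natural in $X$ and $H$,
\begin{equation}\label{eqn:weil}
\Hom(X_{k'}, H_{k'}) \cong \varinjlim_L \Hom(X_L, H_L)
\cong \varinjlim_L \Hom(X, \R_{L/k}(H_L)),
\end{equation}
where $L$ runs over the finite extensions of $K$ in $k'$. For algebraic
$X$, the first one holds because $X$ and $H$ are of finite type, and the
second one by adjunction; the general case follows by (P1). For the same
reason of finite type, any finite $k'$-group and any short exact sequence
in $\cC_{k'}$ comes from one over some such $K$.

If $X$ is projective, then the right-hand side of (\ref{eqn:weil}) is
exact in $H$. Hence $X_{k'}$ is projective, by (P2).

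If $H$ is finite and $X$ is arbitrary, then the right-hand side of
(\ref{eqn:weil}) does not change when $X$ is replaced with $\varpi_0(X)$.
So every morphism from $X_{k'}$ to a finite group factors uniquely through
the profinite quotient $\varpi_0(X)_{k'}$. This means that
$\varpi_0(X_{k'}) = \varpi_0(X)_{k'}$.

Finally, let $P_\bullet$ be a projective resolution of $X$. We have just
shown that $(P_\bullet)_{k'}$ is a projective resolution of $X_{k'}$, and
that $\varpi_0((P_\bullet)_{k'}) = \varpi_0(P_\bullet)_{k'}$. Since base
change is exact, the assertion follows by passing to homology.
\end{proof}

\begin{remark}\label{rem:final}
Separability cannot be omitted in Proposition \ref{prop:change}:
by \cite[Ex.~3.19]{Br20}, both $\varpi_0$ and $\varpi_1$ may fail to
commute with a purely inseparable extension. On the other hand,
\cite[Thm.~3.5]{Br20} derives from the vanishing of $\varpi_2$ that the
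profinite universal cover is an exact functor, with values of projective
dimension at most $1$. That derivation does not use perfectness, so by
Theorem \ref{thm:vanishing} both statements hold over every field.
\end{remark}

\end{document}
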